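\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{$\mathrm C^*$}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Flows generated by smooth derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Lie group $G$ act on a \cstar-algebra $A$, and let $A_\infty$ be the algebra of smooth elements. A problem from the 1980s asks whether the closure of every $^*$-derivation $\delta\colon A_\infty\to A_\infty$ generates a flow on $A$. We give a positive answer for all $G$, all $A$ and all actions, provided that $\delta$ is regular in the following sense: for some $k\in\N$ and $\gamma<1$, the $n$-fold commutators of $\delta$ with the generators of the action are completely bounded of order at most $k+\gamma n$. The number $k$ is arbitrary, so the classical commutator theorems do not apply, and the corresponding statement for symmetric operators on Hilbert space is false. The resulting flow sends smooth elements to Lipschitz elements, and this can fail when $\gamma=1$. The problem with no regularity hypothesis is not settled here.
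\end{abstract}

\maketitle

\section{Introduction}

Given a strongly continuous action $\alpha$ of a Lie group $G$ on a \cstar-algebra $A$, the elements with smooth orbits form a dense Fr\'echet $^*$-subalgebra $A_\infty$. This algebra plays the role of the smooth functions on a noncommutative manifold (\cite{Connes}), and its $^*$-derivations play the role of vector fields. It is then natural to ask whether they can be integrated. Recall that a \emph{flow} on $A$ is a strongly continuous one-parameter group of $^*$-automorphisms, and that a derivation is a \emph{pregenerator} if it is closable and its closure generates a flow. The following problem is one of the main themes of Bratteli's monograph \cite{Bratteli}.

\begin{question}\label{Q}
Is every $^*$-derivation $\delta\colon A_\infty\to A_\infty$ a pregenerator?
\end{question}

The positive answers in the literature are of two kinds. Those of the first kind restrict the dynamical system, and describe the derivations in enough detail to integrate them. This was done for flows on abelian \cstar-algebras (\cite{BDGR,Robinson}), for noncommutative tori (\cite{BEJ}), and for several classes of flows and compact group actions under simplicity or freeness assumptions (\cite{Kishimoto,BK}). Those of the second kind restrict the commutators of $\delta$ with the action. Derivations commuting with the action were studied in \cite{GJ,GJP}, the latter in analogy with a theorem of Poulsen on symmetric operators (\cite{Poulsen}). The commutator theorems of Batty and Robinson (\cite{BattyRobinson}) allow nonzero commutators, but they assume dissipativity and, roughly speaking, that the commutators have order one.

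This paper gives an answer of the second kind in which the system is arbitrary, and $\delta$ and its commutators may have arbitrarily high order.

\subsection{The generation theorem}
Fix a basis $X_1,\dots,X_d$ of the Lie algebra of $G$, and use the same letters for the corresponding derivations of $A_\infty$. For a word $I=(j_1,\dots,j_n)$, write $|I|=n$ and
\[
X_I=X_{j_1}\cdots X_{j_n},\qquad \delta_I=[X_{j_1},[\dots,[X_{j_n},\delta]\dots]],\qquad \delta_\emptyset=\delta .
\]
By a \emph{matrix} we always mean a finite rectangular matrix over $A_\infty$, and linear maps are applied to matrices entrywise. We let $\|a\|_n=\max_{|I|\le n}\|X_Ia\|$.

\begin{definition}\label{DefType}
A linear map $T\colon A_\infty\to A$ has \emph{order at most $s$} if there is $C$ such that $\|T(a)\|\le C\|a\|_{\lfloor s\rfloor}$ for all matrices $a$ of all sizes. A derivation $\delta\colon A_\infty\to A_\infty$ is of \emph{type $\gamma$}, where $\gamma\geq0$, if there is $k\in\N$ such that $\delta_I$ has order at most $k+\gamma|I|$ for every word $I$.
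\end{definition}

Expanding the commutators shows that type $1$ is the same as the usual tameness estimate $\|\delta(a)\|_n\le C_n\|a\|_{n+k}$, for all $n$ and all matrices $a$. So, type $\gamma<1$ asks that the commutators gain some fixed fraction of a derivative over this estimate. The parameter $\gamma$ is the analogue of the second index of H\"ormander's symbol classes $S^k_{1,\gamma}$. Our main result is the following.

\begin{theorem}\label{ThmMain}
Let $\alpha$ be a strongly continuous action of a Lie group $G$ on a \cstar-algebra $A$, and let $\delta\colon A_\infty\to A_\infty$ be a $^*$-derivation of type $\gamma<1$. Then $\delta$ is a pregenerator. Moreover, there are $n\in\N$ and $C>0$ such that the flow $\sigma$ generated by $\bar\delta$ satisfies
\begin{equation}\label{EqLip}
\|\alpha_{\exp(\sum_j x_jX_j)}(\sigma_t(a))-\sigma_t(a)\|\le Ce^{C|t|}|x|\,\|a\|_n
\end{equation}
for all $a\in A_\infty$, $x\in\R^d$ and $t\in\R$.
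\end{theorem}

The case $\gamma=0$ already has the following consequences.

\begin{corollary}\label{Cor}
Let $\alpha$ be a strongly continuous action of a Lie group $G$ on a \cstar-algebra $A$.
\begin{enumerate}
\item If $\partial\colon A_\infty\to A$ is a $^*$-derivation of finite order and $\omega\in C_c^\infty(G)$ is real, then $\int_G\omega(g)\,\alpha_g\partial\alpha_g^{-1}\,dg$ is a pregenerator.
\item If $\mathfrak L$ is a finite dimensional real space of $^*$-derivations of $A_\infty$ of finite order, and $[X_j,\mathfrak L]\subseteq\mathfrak L$ for all $j$, then every element of $\mathfrak L$ is a pregenerator.
\end{enumerate}
\end{corollary}

Theorem \ref{ThmMain} is not a complete answer to Question \ref{Q}. It says nothing about derivations which are only of type $1$, or of no type at all, and we do not know whether it is enough to assume the estimates of Definition \ref{DefType} for $1$-by-$1$ matrices. The bound $\gamma<1$ is, however, optimal for \eqref{EqLip} (Example \ref{ExSharp}).

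\subsection{Stability of solutions}
We prove Theorem \ref{ThmMain} by studying families $(\pi_t)_t$ of representations of $A$ which solve the equation $\frac{d}{dt}\pi_t=\pi_t\circ\delta$. In Section \ref{SecExist}, we show that solutions exist in a weak sense. The main work is to show that they depend on their initial value in a Lipschitz way (Theorem \ref{ThmStab}).

For that, we show that the difference of two representations acts on elements of approximately constant frequency as multiplication on the right by a \emph{symbol} (Section \ref{SecSymbols}). We then test the difference against an average over $G$. In the time derivative of this average, the Leibniz rule collects the large terms into values of $\delta$ on products of low frequency, and the order of $\delta$ no longer matters.

Several classical ideas appear along the way. The frequency localization is a wave packet decomposition as in \cite{CF}, and the symbols are built by an iteration over scales as in Campanato's work \cite{Campanato}. Propagating the size of a commutator in time goes back to Lieb and Robinson (\cite{LR}), and the last step of the proof is a version of Friedrichs' mollifier argument (\cite{Friedrichs}).

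\section{Preliminaries}\label{SecPrelim}

In this section, we set up the calculus of frequencies which will be used throughout. We refer to \cite{BR} for flows and their generators, and to \cite{Paulsen} for completely positive maps.

We assume from now on that $A$ is unital, except where stated otherwise. Integrals over $G$ are taken with respect to a left Haar measure. The letter $C$ denotes constants which may change from line to line. They may depend on the number of derivatives involved, but never on the size of a matrix, on a frequency, or on a scale.

\subsection{Localized norms}
On frequencies $\xi\in\R^d$ we use the maximum norm. For $\rho\ge1$, let $X_j^\xi=X_j-i\xi_j$ and
\[
\|a\|_{\xi,\rho,n}=\max_{|I|\le n}\rho^{-|I|}\|X_I^\xi a\| .
\]
This norm decreases with $\rho$, and a bound on it says that $a$ has frequency $\xi$ up to an error $\rho$. We have $\|a^*\|_{-\xi,\rho,n}=\|a\|_{\xi,\rho,n}$ and
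\begin{equation}\label{EqLeib}
\begin{aligned}
\|ab\|_{\xi+\xi',\rho,n}&\le2^n\|a\|_{\xi,\rho,n}\|b\|_{\xi',\rho,n},\\
\|a\|_{\xi',\rho,n}&\le(1+|\xi-\xi'|/\rho)^n\|a\|_{\xi,\rho,n}.
\end{aligned}
\end{equation}
Let $M(g)$ be the real matrix given by $\mathrm{Ad}(g^{-1})X_j=\sum_lM_{jl}(g)X_l$. Then $X_j^{M(g)\xi}\alpha_g=\alpha_g\sum_lM_{jl}(g)X_l^\xi$. Hence, for $g$ in a fixed compact set,
\begin{equation}\label{EqAd}
\|\alpha_g(a)\|_{M(g)\xi,\rho,n}\le C\|a\|_{\xi,\rho,n}.
\end{equation}

\subsection{Fourier multipliers}
Let $U$ be the open Euclidean unit ball of $\R^d$. Rescaling the basis, we assume that $x\mapsto\exp(\sum_jx_jX_j)$ is a chart on $3U$, and we identify $x$ with its image. Fix $\chi\in C_c^\infty(2U)$ equal to $1$ on $U$. For a Schwartz function $\psi(\xi)=\int\check\psi(x)e^{ix\cdot\xi}dx$, let
\[
\psi(X)a=\int\chi(x)\check\psi(x)\alpha_x(a)\,dx .
\]
Given $s\ge1$, we say that $\psi$ is \emph{adapted to $(\xi_0,s)$} if $\psi(\xi_0+s\,\cdot)$ lies in a given bounded subset of the Schwartz space; constants may depend on this subset. In this case, the kernel $f=\chi\check\psi$ has the form
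\begin{equation}\label{EqKernel}
f(x)=e^{-ix\cdot\xi_0}s^dh(sx),
\end{equation}
where the \emph{profile} $h$ lies in a bounded subset of the Schwartz space. We also fix $0\le\beta\in C_c^\infty((-1,1)^d)$ with $\sum_{v\in\Z^d}\beta(\cdot-v)=1$.

\begin{lemma}\label{LemMult}
Let $\psi$ be adapted to $(\xi_0,s)$, let $n\in\N$, and let $a$ and $b$ be matrices.
\begin{enumerate}
\item\label{M1} If $|\xi_0|\le s^2$, then $\|\psi(X)a\|_{\xi_0,s,n}\le C\|a\|$.
\item\label{M2} If $1\le\rho\le s$, $|\xi|\le\rho^2$, and $\psi-1$ and its derivatives of order at most $n$ vanish at $\xi$, then
\[
\|a-\psi(X)a\|_{\xi,s,n}\le C(\rho/s)^n\|a\|_{\xi,\rho,n}.
\]
\item\label{M3} For a fixed $\omega\in C_c^\infty(G)$, the matrix $w=\int\omega(g)\,\alpha_g(a)\,\psi(X)(\alpha_g(b))\,dg$ satisfies
\[
\|w\|_n\le C(1+|\xi_0|/s)^n\|a\|\|b\| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{M1} The right invariant vector field of $X_j$ has the form $\partial_j+\sum_lc_{jl}\partial_l$ in our chart, with $c_{jl}(0)=0$. Integrating by parts, we see that applying $X_j^{\xi_0}$ to $\int f(x)\alpha_x(a)dx$, with $f$ as in \eqref{EqKernel}, amounts to replacing the profile $h(y)$ by
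\begin{equation}\label{EqProfile}
-s\partial_jh-\sum_l\Big((\partial_lc_{jl})(y/s)\,h+c_{jl}(y/s)\big(s\partial_lh-i(\xi_0)_lh\big)\Big).
\end{equation}
On the support of $h$, the functions $y\mapsto s\,c_{jl}(y/s)$ and their derivatives are $O(1+|y|)$, uniformly in $s$. As $|\xi_0|\le s^2$, the new profile is $s$ times a member of a bounded subset of the Schwartz space. The estimate follows by iteration.

\eqref{M2} Suppose $\|a\|_{\xi,\rho,n}\le1$ and $|I|\le n$. Since
\[
X_j^\xi\alpha_x=\alpha_x\Big(\sum_lM_{jl}(x)X_l^\xi+i(M(x)\xi-\xi)_j\Big),
\]
we can write
\[
u(x):=e^{-ix\cdot\xi}X_I^\xi\alpha_x(a)=\sum_{|J|\le|I|}m_J(x)\,e^{-ix\cdot\xi}\alpha_x(X_J^\xi a).
\]
Here the scalar function $m_J$ is $O(|x|^{|I|-|J|})$ at $0$, and all its derivatives on $2U$ are $O(\rho^{2(|I|-|J|)})$. Also, $t\mapsto e^{-itx\cdot\xi}\alpha_{tx}$ is a group of isometries with generator $\sum_jx_jX_j^\xi$. Applying Taylor's formula to both factors, we get a polynomial $P$ of degree at most $n-|I|$, with $P(0)=X_I^\xi a$ and with coefficients bounded by $C\rho^n$, such that
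\[
\|u(x)-P(x)\|\le C\rho^{|I|}(\rho|x|)^{n-|I|}(1+\rho|x|)^{2n}\quad\text{for all } x\in 2U .
\]
We have $X_I^\xi\psi(X)a=\int\chi\check\psi e^{ix\cdot\xi}u\,dx$ and, by the hypothesis on $\psi$, $\int\check\psi e^{ix\cdot\xi}P\,dx=P(0)$. The remainder $u-P$ contributes at most $C\rho^{|I|}(\rho/s)^{n-|I|}$ to the difference of these two integrals, and $(1-\chi)P$ contributes at most $C\rho^ns^{-n}$. Both are at most $Cs^{|I|}(\rho/s)^n$.

\eqref{M3} For $g'\in G$, we have
\[
\alpha_{g'}(w)=\iint\omega(g'^{-1}g)f(x)\,\alpha_g(a)\,\alpha_{\mathrm{Ad}(g')x}(\alpha_g(b))\,dx\,dg .
\]
So, $X_jw$ is a sum of two expressions of the same form as $w$. In the first, $\omega$ is replaced by one of its derivatives. In the second, $f$ is replaced by $-\mathrm{div}(f\,[X_j,x])$. As the vector field $x\mapsto[X_j,x]$ is linear, the latter operation multiplies the bounds on the profile by at most $C(1+|\xi_0|/s)$. Now iterate.
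\end{proof}

\subsection{Averaged moduli}
The derivatives of $(a^*a+\eta)^{-1}$ may lose a fixed power of $\eta$ with each differentiation. The next lemma says that this does not happen if $a^*a$ is first averaged. Let $\phi$ be the probability density proportional to $\exp(-1/(1-|x|^2))$ on $U$, and let $d\nu_s(x)=s^d\phi(sx)dx$.

\begin{lemma}\label{LemMod}
Let $a$ be a matrix with $\|a\|\le1$, let $s\ge1$ and $0<\eta\le1$, and put
\[
m=\int\alpha_x(a^*a)\,d\nu_s(x)\quad\text{and}\quad r=(m+\eta)^{-1}.
\]
\begin{enumerate}
\item\label{R1} $\|r^{1/2}\|_{0,s,n}\le C\eta^{-1}$.
\item\label{R2} If $|\xi|\le s^2$ and $\check\psi(x)=e^{-ix\cdot\xi}s^dh(sx)$ for a fixed $h\in C_c^\infty(U)$, then $\|(\psi(X)a)\,r\|_{\xi,s,n}\le C\eta^{-3/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=1/(4n+4)$. On $U$, each derivative of $\phi$ is bounded by
\[
C\phi^{1-\tau}\le C\eta^{-\tau}(\phi+\eta).
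\]
By \eqref{EqProfile}, it follows that $\pm X_Jm\le Cs^{|J|}\eta^{-\tau}(m+\eta)$, that is,
\[
\|r^{1/2}(X_Jm)r^{1/2}\|\le Cs^{|J|}\eta^{-\tau}.
\]
Since $X_Ir$ is a sum of terms $\pm r(X_{J_1}m)r\cdots(X_{J_q}m)r$ with $q\le|I|=\sum_l|J_l|$, we obtain
\begin{equation}\label{EqRes}
\|r^{-1/2}(X_Ir)r^{-1/2}\|\le Cs^{|I|}\eta^{-1/4}\quad\text{for all }|I|\le n .
\end{equation}
In particular, $\|(m+t)^{-1}\|_{0,s,n}\le Ct^{-5/4}$ for $0<t\le1$. For $t\ge1$, this norm is clearly at most $C/t$. Item \eqref{R1} then follows from the formula
\[
r^{1/2}=\frac1\pi\int_0^\infty(m+\eta+t)^{-1}t^{-1/2}dt .
\]

For \eqref{R2}, notice that $\phi$ is bounded below on the support of $h$. So, by \eqref{EqProfile}, $b=X_J^\xi\psi(X)a$ is the integral against $\nu_s$ of $\alpha_x(a)$ times a scalar function bounded by $Cs^{|J|}$. The Cauchy--Schwarz inequality gives $b^*b\le Cs^{2|J|}m$, whence $\|br^{1/2}\|\le Cs^{|J|}$. Now combine this with \eqref{EqRes}, the bound $\|r^{1/2}\|\le\eta^{-1/2}$, and the Leibniz rule.
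\end{proof}

\section{Weak solutions}\label{SecExist}

In this section and the next three, $\delta$ is a $^*$-derivation of type $\gamma<1$, and $k$ is as in Definition \ref{DefType}. Increasing them if necessary, we assume that $k\ge1$ and $\gamma\ge3/4$. The goal of this section is to solve $\frac d{dt}\pi_t=\pi_t\circ\delta$ on a Hilbert space which is allowed to grow with time. We only use here that $\|\delta(a)\|_n\le C\|a\|_{n+k}$.

We first show that $\delta$ is conservative. As usual (see \cite[Section 3.2]{BR}), this is done by looking at the states on which a positive element vanishes.

\begin{proposition}\label{PropCons}
$\|b-\eps\delta(b)\|\ge\|b\|$ for all square matrices $b$ and all $\eps\in\R$.
\end{proposition}

\begin{proof}
Replacing $A$ by $\mathrm M_N(A)$, we can assume that $b\in A_\infty$. It is enough to prove the following claim. Indeed, applying it to $a=\|b\|^2-b^*b$, we get a state which takes a value at least $\|b\|^2$ on $(b-\eps\delta(b))^*(b-\eps\delta(b))$.

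\begin{claim}
If $a\in A_\infty$ is positive and $\varphi$ is a state with $\varphi(a)=0$, then $\varphi(\delta(a))=0$.
\end{claim}

Suppose not. Changing the sign of $\delta$ if necessary, say $\varphi(\delta(a))=3c>0$. Pick $\eps>0$ with $\eps\|\delta^2(a)\|<c$. The minimum $\mu$ of the spectrum of $a-\eps\delta(a)$ is at most $-3c\eps$. Hence, every state $\varphi'$ which vanishes on $a'=a-\eps\delta(a)-\mu$ satisfies $\varphi'(\delta(a))\ge3c$, and so $\varphi'(\delta(a'))>2c$. Replacing $a$ by $a'$ and using the compactness of the state space, we can then assume that $a$ is positive and not invertible, and that
\[
\delta(a)+C_0a\ge2c\quad\text{for some } C_0>0 .
\]
Let
\[
a(g,t)=\sum_{l=0}^{d+1}\frac{t^l}{l!}\,\alpha_g^{-1}\delta^l\alpha_g(a).
\]
Then $a(g,t)\ge ct$ for all small $t\ge0$ and all $g$ in a neighborhood of the identity. Fix a positive $\omega\in C_c^\infty(G)$ which is supported in this neighborhood and nonzero at the identity. Fix also a positive $f\in C_c^\infty(\R)$ with $f(0)=1$ which vanishes on $[c,\infty)$. For small $\tau>0$, define
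\[
w(t)=\int\omega(g)\,\alpha_g\big(f(a(g,t)/\tau)\big)\,dg,\qquad t\in[0,\tau].
\]
So, $w(\tau)=0$.

Write $f(y)$ as a Fourier integral of the unitaries $e^{iuy}$, $u\in\R$, and use Duhamel's formula. This shows that $y\mapsto f(y)$ has bounded Fr\'echet derivatives of all orders on the self-adjoint part of $A$, that it preserves $A_\infty$, and that $\delta(f(y))$ is its derivative at $y$ in the direction $\delta(y)$. We draw three conclusions.

Firstly, $(\delta-\partial_t)\alpha_g(a(g,t))=O(t^{d+1})$. Hence,
\[
\|w'(t)-\delta(w(t))\|\le C\tau^d .
\]
Secondly, as $a(g,0)=a$, all derivatives of positive order of $g\mapsto a(g,t)/\tau$ are bounded on the support of $\omega$, uniformly in $t\le\tau$. Moving the derivatives $X_I$ onto the variable $g$, we get $\|w(t)\|_n\le C_n$ for all $n$, uniformly in $t$ and $\tau$. Items \eqref{M1} and \eqref{M2} of Lemma \ref{LemMult}, at frequency $0$ and with $\rho=1$, give
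\[
\|w\|_k\le Cs^k\|w\|+Cs^{k-n}\|w\|_n\quad\text{for all } s\ge1 \text{ and } n\ge k.
\]
Taking $s=\tau^{-1/(2k)}$ and $n$ large, we conclude that $\|w'(t)\|\le C\tau^{-1/2}\|w(t)\|+C\tau^d$. As $w(\tau)=0$, this implies that $\|w(0)\|\le C\tau^{d+1}$ for small $\tau$.

Thirdly, $\|\alpha_x(f(a/\tau))-f(a/\tau)\|\le C|x|/\tau$. A state which vanishes on $a$ takes the value $1$ on $f(a/\tau)$, so it takes a value at least $\tau^d/C$ on $w(0)$. For small $\tau$, this is a contradiction.
\end{proof}

\begin{definition}
A \emph{weak solution} on $[0,T]$ is a family $(\pi_t)_{t\in[0,T]}$ of possibly degenerate representations of $A$ on one Hilbert space, such that the projections $e_t=\pi_t(1)$ increase with $t$ and
\[
\big\|\big(\pi_{t'}(a)-\pi_t(a)-(t'-t)\pi_t(\delta(a))\big)e_t\big\|\le(t'-t)^2\|\delta^2(a)\|
\]
for all $t\le t'$ and all $a\in A_\infty$. If $e_t=1$ for all $t$, we call it a \emph{solution}.
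\end{definition}

\begin{proposition}\label{PropExist}
There is a weak solution on $[0,1]$ such that $\pi_0$ is faithful.
\end{proposition}

\begin{proof}
Fix $N\in\N$ and let $\eps=1/N$. Starting with a faithful unital representation $\kappa_0$ on $H_0$, we define unital representations $\kappa_l$ on increasing Hilbert spaces $H_l$, for $l\le N$. Given $\kappa_l$, Proposition \ref{PropCons} says that $a-\eps\delta(a)\mapsto\kappa_l(a)$ is a unital complete contraction on the operator system $(1-\eps\delta)A_\infty$. By Arveson's theorem, it extends to a unital completely positive map $\Phi_l$ on $A$. Let $\kappa_{l+1}$ be a Stinespring dilation of $\Phi_l$ on $H_{l+1}\supseteq H_l$, and let $p_l$ be the projection of $H_N$ onto $H_l$.

As $\Phi_l(a)=\kappa_l(a)+\eps\Phi_l(\delta(a))$, we have
\[
\Phi_l(a)=\kappa_l(a)+\eps\kappa_l(\delta(a))+\eps^2\Phi_l(\delta^2(a)).
\]
So, by the Leibniz rule, $\Phi_l(a^*a)-\Phi_l(a)^*\Phi_l(a)=O(\eps^2)$, where the constant depends only on $a$. In other words, $(p_{l+1}-p_l)\kappa_{l+1}(a)p_l=O(\eps)$. These operators have orthogonal ranges, so any sum of them is $O(\sqrt\eps)$. Therefore, for $l\le l'$,
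\[
(\kappa_{l'}(a)-\kappa_l(a))p_l=\eps\sum_{l\le j<l'}\kappa_j(\delta(a))p_l+O(\sqrt\eps).
\]
Applying this formula to $\delta(a)$ as well, we obtain
\[
\big\|\big(\kappa_{l'}(a)-\kappa_l(a)-(l'-l)\eps\,\kappa_l(\delta(a))\big)p_l\big\|\le(l'-l)^2\eps^2\|\delta^2(a)\|+O(\sqrt\eps).
\]
It then suffices to let $\pi_t$ be the ultraproduct of the representations $\kappa_{\lfloor tN\rfloor}$, acting on the spaces $H_N$, along a nonprincipal ultrafilter in $N$.
\end{proof}

\section{The symbol of a difference of representations}\label{SecSymbols}

This section does not involve time. Fix integers $p$ and $n$ with
\begin{equation}\label{Eqp}
(1-\gamma)p\ge k+4d+3\quad\text{and}\quad n=5(p+1).
\end{equation}
As $\gamma\ge3/4$, we have $p>2k+2d$. Given representations $\pi$ and $\pi'$ of $A$ on a Hilbert space $H$, let $D=\pi'-\pi$, and let $F=F(\pi,\pi')$ be the least number such that
\begin{equation}\label{EqF}
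\|D(a)\|\le F\rho^p\|a\|_{0,\rho,n}\quad\text{for all matrices $a$ and all $\rho\ge1$}.
\end{equation}
So, $F\le2$. This is the distance for which solutions will be shown to be stable. None of the constants below depends on $\pi$ or $\pi'$.

\begin{definition}
Let $B\ge1$ and let $\zeta\in H^N$ be a unit vector. We call $\Lambda\in H^N$ a \emph{symbol for $\zeta$ at $(\xi,\rho)$} if
\[
\|D(a)\zeta-\pi(a)\Lambda\|\le BF\rho^p\|a\|_{\xi,\rho,n}
\]
for all matrices $a$ with $N$ columns.
\end{definition}

By \eqref{EqF}, zero is a symbol at $(0,\rho)$. The next proposition, which also fixes the value of $B$, produces symbols at frequencies much larger than $\rho$.

\begin{proposition}\label{PropSymbol}
There are an integer $K\ge4$ and constants $B,C\ge1$ for which the following holds. Let $\rho\ge1$, $|\xi|\le\rho^2$ and $|\xi-\xi_0|\le2K\rho$. If $\Lambda$ is a symbol for $\zeta$ at $(\xi_0,K\rho)$, then there is $\theta\in H^N$ with $\|\theta\|\le CF\rho^p$ such that $\Lambda+\theta$ is a symbol for $\zeta$ at $(\xi,\rho)$.
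\end{proposition}

\begin{proof}
Until $K$ and $B$ are chosen, the constants in this proof do not depend on them. Let
\[
s=K\rho,\qquad \mu=BFs^p,\qquad \eta=K^{-4(p+1)},\qquad T(a)=D(a)\zeta-\pi(a)\Lambda .
\]
By the hypothesis and \eqref{EqLeib}, $\|T(a)\|\le C\mu\|a\|_{\xi,s,n}$. Since $\pi$ and $\pi'$ are multiplicative, we also have
\begin{equation}\label{EqModule}
T(ya)=\pi(y)T(a)+D(y)\pi'(a)\zeta .
\end{equation}

We first find a vector $\theta$ which works for a single matrix $a$ with $\|a\|_{\xi,\rho,n}\le1$. Fix $h\in C_c^\infty(U)$ with integral $1$ whose moments of orders $1,\dots,n$ vanish. Let $\psi$, $m$ and $r$ be as in Lemma \ref{LemMod}, and put $\tilde a=\psi(X)a$. By Lemmas \ref{LemMult}\eqref{M2} and \ref{LemMod}\eqref{R2},
\[
\|a-\tilde a\|_{\xi,s,n}\le CK^{-n}\quad\text{and}\quad\|\tilde ar\|_{\xi,s,n}\le C\eta^{-3/4}.
\]
For $|x|\le1/s$, let $a_x=\alpha_x(a)$ and $y_x=\tilde ara_x^*$. As $|M(x)\xi-\xi|\le Cs$, it follows from \eqref{EqLeib} and \eqref{EqAd} that
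\[
\|a_x\|_{\xi,s,n}\le C\quad\text{and}\quad\|y_x\|_{0,s,n}\le C\eta^{-3/4}.
\]
The point is that the frequency $\xi$ has cancelled in $y_x$, so that \eqref{EqF} can be used at scale $s$. Let
\[
\theta=\pi(r)\int\pi(a_x^*)T(a_x)\,d\nu_s(x),
\]
so $\|\theta\|\le C\mu/\eta$. Since $\tilde a=\eta\tilde ar+\int y_xa_x\,d\nu_s(x)$, equation \eqref{EqModule} gives
\[
T(\tilde a)-\pi(\tilde a)\theta=\eta T(\tilde ar)+\int D(y_x)\pi'(a_x)\zeta\,d\nu_s(x).
\]
As $K^{-n}/\eta=\eta^{1/4}=K^{-p-1}$, we conclude that
\begin{align*}
\|T(a)-\pi(a)\theta\|&\le C\mu\big(K^{-n}/\eta+\eta^{1/4}\big)+CFs^p/\eta\\
&\le\big(C_1B/K+C_1K^{5p+4}\big)F\rho^p
\end{align*}
for some $C_1\ge1$. Choose $K\ge4C_1$ and $B=2C_1K^{5p+4}$. Then the function
\[
\Psi_a(\theta)=\|T(a)-\pi(a)\theta\|^2-(BF\rho^p)^2
\]
is nonpositive at some point of the closed ball $Q\subseteq H^N$ of radius $C\mu/\eta$.

We are left to make $\theta$ independent of $a$. The ball $Q$ is weakly compact, and each $\Psi_a$ is convex and weakly lower semicontinuous. Moreover, the functions $\Psi_a$, for $\|a\|_{\xi,\rho,n}\le1$, form a convex set. Indeed, a convex combination $\sum_jt_j\Psi_{a_j}$ equals $\Psi_a$, where $a$ is obtained by stacking the matrices $\sqrt{t_j}\,a_j$ on top of each other. By the minimax theorem (\cite{Fan}),
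\[
\min_{\theta\in Q}\sup_a\Psi_a(\theta)=\sup_a\min_{\theta\in Q}\Psi_a(\theta)\le0 .
\]
Now that $K$ and $B$ are fixed, the radius of $Q$ is a constant times $F\rho^p$.
\end{proof}

The next lemma is the only place where the hypothesis $\gamma<1$ is needed. The integral in it will be the time derivative of our test quantity.

\begin{lemma}\label{LemFlux}
Let $\omega\in C_c^\infty(G)$ and $R\ge4$, and let $\psi$ be adapted to $(0,R)$ and supported in $\{|\xi|\le R\}$. Let $b$ be a matrix with $\|b\|\le2$ and $\|b\|_k\le R^{k+2d+3}$, and write $a_g=\alpha_g(b^*)$ and $b_g=\psi(X)\alpha_g(b)$. Then
\[
\Big\|\int\omega(g)\Big(\pi(\delta(a_g))D(b_g)+\pi(a_g)D(\delta(b_g))\Big)dg\Big\|\le CFR^p,
\]
where $C$ depends on $\omega$ and on the bounds for $\psi$, but not on $R$ or $b$.
\end{lemma}

\begin{proof}
Fix a unit vector $\zeta$. Let $\rho_l=K^{-l}R$, and let $L$ be the largest integer with $\rho_L\ge R^\gamma$. Consider the tree whose nodes of depth $l\le L$ are the sequences $\lambda=(v_1,\dots,v_l)$ in $\Z^d$ for which
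\[
\psi_\lambda=\psi\prod_{j=1}^l\beta(\cdot/\rho_j-v_j)
\]
is not zero. Put $\xi_\lambda=\rho_lv_l$, and $\xi_\lambda=0$ for the root. Each node has at most $(2K+3)^d\le K^{2d}$ children, and $\psi_\lambda$ is the sum of the functions attached to the leaves below $\lambda$. Since $0\le\beta\le1$ and $\sum_{j\le l}\rho_l/\rho_j\le2$, the function $\psi_\lambda$ is adapted to $(\xi_\lambda,\rho_l)$, uniformly in $\lambda$.

We have $|\xi_\lambda|\le2R\le\rho_l^2$, and $\xi_\lambda$ is within $2K\rho_l$ of the center of its parent. So, Proposition \ref{PropSymbol} can be applied from the root down. It gives vectors $\theta_\lambda$ with $\|\theta_\lambda\|\le CF\rho_l^p$, zero at the root, whose sum $\Lambda_\lambda$ along the path from the root to $\lambda$ is a symbol at $(\xi_\lambda,\rho_l)$.

Let $b_{g,\lambda}=\psi_\lambda(X)\alpha_g(b)$. Suppose $\lambda$ is a leaf, and write $\xi=\xi_\lambda$. By Lemma \ref{LemMult}\eqref{M1}, $\|X_J^\xi b_{g,\lambda}\|_j\le CR^j\rho_L^{|J|}$ for all $j$ and $J$. Notice that
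\[
X_I^\xi\delta=\sum_{J}\delta_JX^\xi_{I\setminus J},
\]
where $J$ runs over the subwords of $I$. As $\delta_J$ has order at most $k+\gamma|J|$ and $R^\gamma\le\rho_L$, it follows that
\[
\|\delta(b_{g,\lambda})\|_{\xi,\rho_L,n}\le CR^k .
\]
In words, $\delta(b_{g,\lambda})$ may be large, but it has the same frequency as $b_{g,\lambda}$.

Apply the integral in the statement to $\zeta$, and write $b_g$ as the sum of the $b_{g,\lambda}$ over the leaves. Replace $D(b_{g,\lambda})\zeta$ by $\pi(b_{g,\lambda})\Lambda_\lambda$, and $D(\delta(b_{g,\lambda}))\zeta$ by $\pi(\delta(b_{g,\lambda}))\Lambda_\lambda$. There are at most $R^{2d}$ leaves, $\|\delta(a_g)\|\le CR^{k+2d+3}$ on the support of $\omega$, and $\rho_L\le KR^\gamma$. So, by \eqref{Eqp}, the total error is at most
\[
CFR^{k+4d+3+\gamma p}\le CFR^p .
\]
Let $w_\lambda=\int\omega(g)a_gb_{g,\lambda}\,dg$ for each node $\lambda$. By the Leibniz rule, what is left after the replacement is
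\[
\sum_{\lambda\text{ leaf}}\pi(\delta(w_\lambda))\Lambda_\lambda=\sum_{\lambda\text{ node}}\pi(\delta(w_\lambda))\theta_\lambda .
\]
By Lemma \ref{LemMult}\eqref{M3}, $\|\delta(w_\lambda)\|\le C\|w_\lambda\|_k\le CK^{kl}$ if $\lambda$ has depth $l$. Hence, the last sum has norm at most
\[
C\sum_{l\ge0}K^{2dl}K^{kl}F(K^{-l}R)^p\le CFR^p .\qedhere
\]
\end{proof}

We now show that $D$ can be recovered from averages over $G$. Averaging a given element $c$ of frequency $R$ may lose a power of $R$, so we first replace $c$ by a normalized column of its translates.

\begin{lemma}\label{LemRecover}
Let $\eps=K^{-l}$ with $l\ge2$. There are $\omega\in C_c^\infty(G)$ and $R_\eps\ge4$ for which the following holds. Let $R\ge R_\eps$ and $|\xi_0|\le(1/2+\eps)R$. Let $\vartheta$ be adapted to $(\xi_0,\eps R)$ and supported in $\{|\xi-\xi_0|\le\eps R\}$, and let $c=\vartheta(X)a$, where $\|a\|\le1$. Then there are $\psi$ and $b$ as in Lemma \ref{LemFlux}, which do not depend on $\pi$ and $\pi'$, such that
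\[
z=\int\omega(g)\,\pi(a_g)D(b_g)\,dg
\]
satisfies
\[
\|D(c)-\pi(c)z\|\le C\eps^pFR^p .
\]
The bounds for $\psi$ depend on $\eps$, but the constant $C$ does not.
\end{lemma}

\begin{proof}
We write $C_\eps$ for constants which may depend on $\eps$, and we increase $R_\eps$ whenever needed. Dividing $a$ by a constant, we assume that $\|c\|\le1$. Fix a smooth $\psi_1$ which is equal to $1$ on $\{|\xi|\le4\}$ and supported in $\{|\xi|\le5\}$, and let $\psi=\psi_1((\cdot-\xi_0)/(\eps R))$. As $\eps\le1/16$, $\psi$ is supported in $\{|\xi|\le R\}$.

Pick $s\ge1$, depending only on $\eps$, such that $|M(gx)\xi-\xi|\le\eps|\xi|$ for all $g,x\in U/s$ and all $\xi$. Let $\omega$ be a smooth probability density supported in $U/(2s)$. Put
\[
\eta=R^{-2d-2},\qquad m=\int\alpha_x(c^*c)\,d\nu_s(x),\qquad r=(m+\eta)^{-1}.
\]
Choose a convex combination $\sum_jt_j\alpha_{x_j}(c^*c)$, with $x_j\in U/s$, within distance $\eta/R$ of $m$. Let $b$ be obtained by stacking the matrices $\sqrt{t_j}\,\alpha_{x_j}(c)r^{1/2}$. Then
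\begin{equation}\label{Eqbb}
\|b^*b-(1-\eta r)\|\le1/R .
\end{equation}
So, $\|b\|\le2$ and, by Lemma \ref{LemMod}\eqref{R1}, $\|b\|_k\le C_\eps R^k/\eta\le R^{k+2d+3}$.

\begin{claim}\label{Claimw}
The matrix $w=\int\omega(g)a_gb_g\,dg$ satisfies $\|c-cw\|\le C_\eps/R$.
\end{claim}

\begin{proof}
Let $g$ be in the support of $\omega$. Multiplying $\vartheta$ by the functions $\beta(\cdot/R^{1/2}-v)$, we write $c$ as a sum of at most $CR^d$ matrices $c'$. By Lemma \ref{LemMult}\eqref{M1}, each of them satisfies $\|c'\|_{\xi',R^{1/2},n'}\le C_{n'}$ for all $n'$, for some $\xi'$ with $|\xi'-\xi_0|\le2\eps R$. The frequency $\xi=M(gx_j)\xi'$ satisfies $|\xi-\xi_0|\le3\eps R$ and $|\xi|\le R$. By \eqref{EqLeib}, \eqref{EqAd} and Lemma \ref{LemMod}\eqref{R1},
\[
\|\alpha_{gx_j}(c')\alpha_g(r^{1/2})\|_{\xi,R^{1/2},n'}\le C_{\eps,n'}/\eta .
\]
Since $\psi=1$ near $\xi$, Lemma \ref{LemMult}\eqref{M2} shows that $\psi(X)$ moves this matrix by at most $C_{\eps,n'}R^{-n'/2}/\eta$. Taking $n'$ large and summing over the matrices $c'$, we get
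\[
\|b_g-\alpha_g(b)\|\le C_\eps/R .
\]

In view of \eqref{Eqbb}, it remains to show that $\|\alpha_g^{-1}(c)\,\eta r\|\le C_\eps/R$. Let $c''$ be the mean of $\alpha_x(c)$ over the Euclidean ball of radius $R^{-2}$ around $g^{-1}$. As $\|c\|_1\le CR$, we have $\|c''-\alpha_g^{-1}(c)\|\le C/R$. The density of $\nu_s$ is bounded below on this ball, so the Cauchy--Schwarz inequality gives $c''^*c''\le C_\eps R^{2d}m$. Therefore,
\[
\|c''\eta r\|\le C_\eps R^d\eta\|m^{1/2}r\|\le C_\eps R^d\eta^{1/2}=C_\eps/R .\qedhere
\]
\end{proof}

Fix a unit vector $\zeta$. Starting with the zero symbol at $(0,R)$ and applying Proposition \ref{PropSymbol} $l$ times, we get a symbol $\Lambda$ at $(\xi_0,\eps R)$ with $\|\Lambda\|\le CFR^p$. Both $\vartheta$ and $\psi$ are adapted to $(\xi_0,\eps R)$, with bounds independent of $\eps$. So, by Lemma \ref{LemMult}\eqref{M1},
\[
\|D(c)\zeta-\pi(c)\Lambda\|+\|z\zeta-\pi(w)\Lambda\|\le CF(\eps R)^p .
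\]
By Claim \ref{Claimw}, $\|\pi(c-cw)\Lambda\|\le C_\eps FR^{p-1}$, and this is at most $F(\eps R)^p$ if $R_\eps$ is large enough.
\end{proof}

\section{Stability of solutions}\label{SecStab}

We now combine the last two lemmas to compare two solutions. The second case of the next theorem will show that a weak solution never needs its extra room.

\begin{theorem}\label{ThmStab}
There is $C>0$ for which the following holds. Let $(\pi_t)_t$ and $(\pi'_t)_t$ be weak solutions on $[0,T]$, acting on the same Hilbert space. Suppose that either
\begin{enumerate}
\item\label{S1} both are solutions, or
\item\label{S2} $\pi'_t=u\pi_t(\cdot)u$ for all $t$, where $u=2e_0-1$.
\end{enumerate}
Then $F(\pi_t,\pi'_t)\le Ce^{Ct}F(\pi_0,\pi'_0)$ for all $t\in[0,T]$.
\end{theorem}

\begin{proof}
Write $D_t=\pi'_t-\pi_t$, $F(t)=F(\pi_t,\pi'_t)$, and
\[
E(t)=F(0)+\int_0^t\sup_{t''\le t'}F(t'')\,dt' .
\]
By Gronwall's inequality, it is enough to show that $F(t)\le CE(t)$. In both cases, $\pi_t(1)=\pi'_t(1)=e_t$ and
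\[
\|D_t(a)\|=\max\{\|D_t(a)e_0\|,\|D_t(a^*)e_0\|\};
\]
in case \eqref{S2}, this holds because $D_t(a)$ is off-diagonal with respect to $e_0$. Since $F(t)$ is finite, it then suffices to prove that
\begin{equation}\label{EqGoal}
\|D_t(a)e_0\|\le\big(F(t)/2+CE(t)\big)\rho^p\quad\text{whenever }\|a\|_{0,\rho,n}\le1 .
\end{equation}

Fix such $a$ and $\rho$. Fix also a smooth $\psi_0$ which is equal to $1$ near $0$ and supported in $\{|\xi|\le1/2\}$. Let $R=K_1\rho$ and $a'=\psi_0(X/R)a$. By Lemma \ref{LemMult}\eqref{M2}, a large enough constant $K_1$ guarantees that
\[
\|D_t(a-a')\|\le CK_1^{p-n}F(t)\rho^p\le F(t)\rho^p/4 .
\]
Given $\eps=K^{-l}$, multiply $\psi_0(\cdot/R)$ by the functions $\beta(\cdot/(\eps R)-v)$. This writes $a'$ as a sum of at most $(2/\eps)^d$ matrices $c$ as in Lemma \ref{LemRecover}. As $p>d$, we can fix $\eps$ so small that the errors in that lemma add up to at most $F(t)\rho^p/4$. From now on, constants may depend on $K_1$ and $\eps$.

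Suppose $R<R_\eps$. Then $\|a'\|_n+\|\delta(a')\|_n\le C$. For $t\le t'$, the definition of a weak solution gives
\[
\|(D_{t'}(a')-D_t(a'))e_0\|\le C(t'-t)F(t)+O((t'-t)^2).
\]
Summing over finer and finer partitions of $[0,t]$, we get $\|D_t(a')e_0\|\le CE(t)$, and \eqref{EqGoal} follows.

Suppose now that $R\ge R_\eps$. For each of the matrices $c$, let
\[
z_t=\int\omega(g)\,\pi_t(a_g)D_t(b_g)\,dg
\]
be given by Lemma \ref{LemRecover}; recall that $a_g$ and $b_g$ do not depend on $t$. For $t\le t'$, we have
\[
\pi_{t'}(a_g)D_{t'}(b_g)-\pi_t(a_g)D_t(b_g)=(\pi_{t'}-\pi_t)(a_g)D_t(b_g)+\pi_{t'}(a_g)(D_{t'}-D_t)(b_g).
\]
As $e_0\le e_t$ and $D_t(\cdot)=e_tD_t(\cdot)$, it follows that $(z_{t'}-z_t)e_0$ equals
\[
(t'-t)\int\omega(g)\Big(\pi_t(\delta(a_g))D_t(b_g)+\pi_t(a_g)D_t(\delta(b_g))\Big)e_0\,dg+O((t'-t)^2).
\]
By Lemma \ref{LemFlux}, the integral has norm at most $CF(t)R^p$. Also, $\|z_0\|\le CF(0)R^p$ by Lemma \ref{LemMult}\eqref{M1}. Summing over partitions again, we obtain $\|z_te_0\|\le CE(t)R^p$. Adding over the matrices $c$, our choice of $\eps$ gives
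\[
\|D_t(a')e_0\|\le F(t)\rho^p/4+CE(t)\rho^p .
\]
This proves \eqref{EqGoal}.
\end{proof}

\section{Construction of the flow}\label{SecFlow}

With Theorem \ref{ThmStab} in hand, we can prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Suppose first that $A$ is unital, and let $(\pi_t)_{t\in[0,1]}$ be given by Proposition \ref{PropExist}. As $u=2e_0-1$ commutes with $\pi_0(A)$, Theorem \ref{ThmStab}\eqref{S2} shows that it commutes with every $\pi_t(A)$. Restricting to the range of $e_0$, we can then assume that $(\pi_t)_t$ is a solution. By Theorem \ref{ThmStab}\eqref{S1}, a solution is determined by its initial value.

Let $\mathcal B$ be the \cstar-algebra generated by all the $\pi_t(A)$, and consider it in its universal representation. If $v$ is a unitary commuting with $\pi_0(A)$, then $(v\pi_t(\cdot)v^*)_t$ is a solution with initial value $\pi_0$. So, $v$ commutes with $\pi_t(A)$. Hence,
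\[
\pi_t(A)\subseteq\pi_0(A)''\cap\mathcal B=\pi_0(A),
\]
where the equality follows from the Hahn--Banach theorem. Therefore, $\sigma_t=\pi_0^{-1}\circ\pi_t$ is a unital $^*$-endomorphism of $A$, and $\frac d{dt}\sigma_t(a)=\sigma_t(\delta(a))$ for all $a\in A_\infty$.

Represent $A$ faithfully on a Hilbert space. For each $\tau$, both $t\mapsto\sigma_{\tau+t}$ and $t\mapsto\sigma_\tau\sigma_t$ are solutions with initial value $\sigma_\tau$, so they coincide. Thus $(\sigma_t)_{t\in[0,1]}$ extends to a strongly continuous semigroup of endomorphisms, whose generator $\tilde\delta$ extends $\delta$. In particular, $\delta$ is closable. Notice that $t\mapsto\kappa\sigma_t$ is a solution on every interval $[0,T]$, for every unital representation $\kappa$ of $A$.

\begin{claim}
$\tilde\delta=\bar\delta$.
\end{claim}

\begin{proof}
For all matrices $y$ and all $x\in U$, we have
\[
\|\sigma_\tau(y)-y-\tau\delta(y)\|\le C\tau^2\|y\|_{2k}\quad\text{and}\quad\|[\delta,\alpha_x](y)\|\le C|x|\,\|y\|_{k+1}.
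\]
Since $p>2k$, this gives $F(\sigma_\tau\alpha_x,\alpha_x\sigma_\tau)\le C\tau(|x|+\tau)$. Fix $a\in A_\infty$ and $t\ge0$, and let $b=\sigma_t(a)$. Theorem \ref{ThmStab}\eqref{S1}, applied to the solutions with initial values $\sigma_\tau\alpha_x$ and $\alpha_x\sigma_\tau$, gives
\[
\|\sigma_\tau\alpha_x(b)-\alpha_x\sigma_\tau(b)\|\le C'\tau(|x|+\tau),
\]
where $C'$ depends on $a$ and $t$. Let $S_s=\int\alpha_x\,d\nu_s(x)$, so $S_s(b)\in A_\infty$. Integrate the last inequality against $\nu_s$, divide it by $\tau$, and let $\tau\to0$. As $b\in\mathrm{dom}(\tilde\delta)$, we get
\[
\|\delta(S_s(b))-S_s(\tilde\delta(b))\|\le C'/s .
\]
Letting $s\to\infty$, we see that $b\in\mathrm{dom}(\bar\delta)$. The span of $\bigcup_{t\ge0}\sigma_t(A_\infty)$ is a dense invariant subspace of $\mathrm{dom}(\tilde\delta)$, so it is a core for $\tilde\delta$ (\cite[Corollary 3.1.7]{BR}). The claim follows.
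\end{proof}

The same argument applies to $-\delta$. So, both $\bar\delta$ and $-\bar\delta$ generate semigroups of $^*$-endomorphisms, and therefore $\bar\delta$ generates a flow. Since $F(\mathrm{id},\alpha_x)\le C|x|$ for all $x\in\R^d$, Theorem \ref{ThmStab}\eqref{S1}, applied to $(\sigma_t)_t$ and $(\alpha_x\sigma_t)_t$, gives \eqref{EqLip} for $t\ge0$. For $t\le0$, we use $-\delta$.

Finally, if $A$ is not unital, extend $\alpha$ and $\delta$ to the unitization, with $\delta(1)=0$. This does not change the type of $\delta$. The character with kernel $A$ vanishes on the range of $\bar\delta$, so the flow obtained above leaves $A$ invariant. As $A_\infty+\mathbb C1$ is a core for its generator, $A_\infty$ is a core for the generator of its restriction to $A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $\partial^\omega$ be the derivation in the first item. Then $\alpha_g\partial^\omega\alpha_g^{-1}=\partial^{\omega(g^{-1}\cdot)}$. Hence, $\partial^\omega$ maps $A_\infty$ into itself, and each of its iterated commutators has the form $\partial^{\omega'}$ for some $\omega'\in C_c^\infty(G)$. None of these has larger order than $\partial$, so $\partial^\omega$ is of type $0$. In the second item, the iterated commutators stay in $\mathfrak L$, where the orders are bounded. So, the elements of $\mathfrak L$ are also of type $0$. In both cases, Theorem \ref{ThmMain} applies.
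\end{proof}

\section{Examples}\label{SecExamples}

We finish with three examples. The first shows that derivations of type $0$, and their commutators with the action, can have arbitrarily large order.

\begin{example}
Let $\T$ act on $\mathcal B=\bigotimes_{j\ge1}\mathrm M_2$ by the product of the automorphisms $\mathrm{Ad}(\exp(it4^jq_j))$, where $q_j$ is a rank one projection in the $j$-th factor. Let $G_0$ be any Lie group of positive dimension, and let $G=G_0\times\T$ act on $A=C_0(G_0)\otimes\mathcal B$, with $G_0$ acting by translations. A matrix whose $\T$-spectrum lies in $(-4^j/2,4^j/2)$ commutes with $q_j$. By Jackson's approximation theorem, it follows that $\|[q_j,a]\|\le C_l4^{-jl}\|a\|_l$ for all $l$. Hence, for $N\in\N$ and a real nonzero $f\in C_c^\infty(G_0)$, the formula
\[
\delta_f(a)=if\sum_{j\ge1}4^{jN}[q_j,a]
\]
defines a $^*$-derivation of order at most $N+1$. Testing it on the matrix units of the $j$-th factor shows that its order is not less than $N$. Its nonzero iterated commutators have the form $\delta_{f'}$, so it is of type $0$.
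\end{example}

The second example shows that the use of the Leibniz rule cannot be avoided.

\begin{example}
The operator $T=-\frac d{d\theta}\sin\theta\frac d{d\theta}$ is symmetric on the space $C^\infty(\T)$ of smooth vectors for the rotations of $L^2(\T)$. All its iterated commutators with $\frac d{d\theta}$ are differential operators of order $2$. However, $T$ is not essentially self-adjoint. Indeed, let $v(\theta)=\log|\tan(\theta/2)|$, and let $u$ be the indicator function of $(0,\pi)$ multiplied by a smooth function which is $1$ near $0$ and $0$ near $\pi$. Then $u,v\in\mathrm{dom}(T^*)$ and $T^*v=0$, while $\langle T^*u,v\rangle=-1$. So, $T^*$ is not symmetric.
\end{example}

The last example shows that \eqref{EqLip}, and with it Theorem \ref{ThmStab}, can fail for derivations of type $1$. A complete answer to Question \ref{Q} must then rely on a weaker form of stability.

\begin{example}\label{ExSharp}
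Let $A$ be the $c_0$-sum of a sequence of copies of $C(\T)$, and let $\R$ act with generator $X=j\frac d{d\theta}$ on the $j$-th copy. Let $\delta=\sin\theta\cdot X$. For a matrix valued function $f$ on $\T$, we have $\|f'\|\le C_l\|f^{(l+1)}\|$. Hence, the $l$-fold commutator of $X$ with $\delta$ has order at most $l+1$, so $\delta$ is of type $1$. Its closure generates the direct sum $\sigma$ of the flows of the vector fields $j\sin\theta\frac d{d\theta}$. The element $a=(e^{-\sqrt j}\sin\theta)_j$ belongs to $A_\infty$. But, on the $j$-th copy, the value of $X\sigma_t(a)$ at $\theta=0$ is $je^{jt-\sqrt j}$, which is unbounded in $j$ for every $t>0$. So, the orbit of $\sigma_t(a)$ is not Lipschitz.
\end{example}

\end{document}
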